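\documentclass[DIV12,11pt,a4paper]{scrartcl}

\usepackage{enumerate,amsmath,amsfonts,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\probab}{\mathbb{P}}
\DeclareMathOperator{\expected}{\mathbb{E}}
\DeclareMathOperator{\pa}{\mathsf{PA}}
\DeclareMathOperator{\pt}{\mathsf{PT}}
\DeclareMathOperator{\mst}{\mathsf{MST}}
\DeclareMathOperator{\F}{\mathsf{F}}
\DeclareMathOperator{\pw}{pw}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Complete Convergence for Power Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power assignment problem asks for transmit powers of minimum sum that make a wireless network connected. De Graaf and Manthey proved that, for $n$ uniform random points in $[0,1]^d$ and any distance-power gradient $p \geq 1$, the optimum divided by $n^{1-p/d}$ converges completely to a constant. We give a short, self-contained proof of this theorem.

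The proof deletes edges and never vertices, so the unbounded degree of optimal solutions plays no role. It uses no boundary functional, no smoothness estimate, and no martingale inequality. One argument covers all $d \geq 1$ and $p>0$, gives a polynomial rate of convergence for all moments, and applies also to minimum spanning trees and to the spanning tree heuristic. We also recover the result that the expected approximation ratio of this heuristic stays below $2$.
\end{abstract}

\section{Introduction}

The devices of a wireless ad hoc network run on batteries, and much of their energy goes into transmission. A device can save energy by reducing its range, but only as long as messages can still be relayed between any two devices. It is natural to ask how much power a large network needs in total if its devices are scattered at random.

\subsection{Problem Statement and Previous Results}

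Let $X \subseteq \real^d$ be finite, and let $p>0$ be the \emph{distance-power gradient}. Each point receives a non-negative power, and $x,y \in X$ are adjacent if both have power at least $\|x-y\|^p$. We denote by $\pa(X)$ the least total power for which this graph is connected. Computing it is NP-hard for $d \geq 2$~\cite{Clementi}. The \emph{MST heuristic} gives each point just enough power for its edges in a minimum spanning tree, and it is a $2$-approximation~\cite{Kirousis}. We write $\pt(X)$ for the power that it spends and $\mst(X)$ for the sum of the $p$-th powers of the edge lengths of the tree.

The probabilistic analysis of such functionals goes back to Beardwood, Halton, and Hammersley~\cite{BHH}. For $\mst$, limit theorems are due to Steele~\cite{Steele} for $p<d$ and to Aldous and Steele~\cite{AldousSteele} for $p=d$. Kesten and Lee~\cite{KestenLee} proved a central limit theorem, and Yukich~\cite{Yukich2000} obtained complete convergence for $d \geq 2$ and all $p \geq 1$. De Graaf et al.~\cite{AveragePA} proved convergence of $\pt$ for $p=d$.

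The closest work to ours is that of de Graaf and Manthey~\cite{GM}. Their main theorem~\cite[Corollary~4.9]{GM} is the complete convergence of $\pa$ and $\mst$, divided by $n^{1-p/d}$, for all $d \geq 1$ and $p \geq 1$. To our knowledge, theirs is the only proof for $\pa$ so far. It has three parts. First, since optimal solutions can have unbounded degree, they redistribute power among cones to control the effect of removing a vertex, and they use the same geometry to bound the longest edge of an optimal solution. Second, they compare $\pa$ with a boundary functional and get convergence in mean from Yukich's theory of Euclidean functionals~\cite{Yukich1998}. Third, they pass to complete convergence with Warnke's inequality for typically bounded differences~\cite{Warnke}. They also show that the expected approximation ratio of the MST heuristic is bounded away from $2$.

\subsection{Our Contribution}

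We replace all three parts by one deterministic inequality and one moment estimate.
\begin{enumerate}
\setlength{\itemsep}{0mm}
\item We show that $\pa$ is almost additive over disjoint cubes (Section~\ref{sec:properties}). Deleting $J$ edges from a tree leaves $J+1$ components, whatever the degrees are, and these can be rejoined by $J$ short edges. Long edges need not be excluded, because a cheap tree has few of them.
\item We deduce complete convergence for all $d \geq 1$ and $p>0$ (Section~\ref{sec:convergence}). For a Poisson process, disjoint cubes are independent. Hence the cost per unit volume in a large cube is close to its expectation in a much smaller cube. This yields both the limit and the concentration around it. We return to exactly $n$ points by conditioning, so the effect of adding or removing a point never has to be estimated.
\item The same proof gives complete convergence of $\pt$, which was conjectured by de Graaf and Manthey~\cite[Remark~5.3]{GM}. Their bounds on the expected approximation ratio then follow in a few lines (Section~\ref{sec:MST}).
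\end{enumerate}
The only tool that we import, beyond elementary probability, is the classical moment bound~\eqref{eq:MZ} for sums of independent random variables.

Several ingredients are borrowed. Subdividing a cube and using a Poisson process is the original method of Beardwood et al.~\cite{BHH}. Approximate additivity has been used for other functionals, for instance by Alexander~\cite{Alexander} and by Goel et al.~\cite{Goel}. The absence of large empty regions, and its use for joining components by short edges, appear in de Graaf and Manthey's proof~\cite[Lemmas~3.10, 3.12, and~3.17]{GM}. Conditioning on the number of points at the price of a factor $e\sqrt n$ is a standard device~\cite[Section~5.4]{MU}. What we add is Lemma~\ref{lem:additive} and the observation that, with these ingredients, it suffices.

\section{Definitions and Notation}
\label{sec:def}

We fix an integer $d \geq 1$ and a real number $p>0$. Constants hidden in $O(\cdot)$ depend only on $d$, $p$, and the order $q$ of the moment under consideration. A \emph{cube} is a set $z+[0,t)^d$. All point sets are finite and have pairwise distinct distances, which holds almost surely for the random sets below.

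Let $|e|$ be the length of an edge $e$. The \emph{weight} and the \emph{power} of a graph $G$ on $X$ are
\[
 w(G) = \sum_{e \in G} |e|^p
 \qquad\text{and}\qquad
 \pw(G) = \sum_{x \in X} \max_{e \in G:\, x \in e} |e|^p ,
\]
where an isolated vertex contributes $0$. Since $\pw(G)$ is the least total power that provides all edges of $G$, the value $\pa(X)$ is the minimum of $\pw(T)$ over all spanning trees $T$ of $X$. If $T_X$ denotes the minimum spanning tree, then $\mst(X) = w(T_X)$ and $\pt(X) = \pw(T_X)$. All three functionals vanish for $|X| \leq 1$.

Throughout, $\F$ is one of $\pa$, $\mst$, and $\pt$. The \emph{cost} $c$ is $w$ if $\F = \mst$ and $\pw$ otherwise. The \emph{$\F$-tree} of $X$ is a spanning tree of minimum power if $\F = \pa$ and is $T_X$ otherwise. Its cost is $\F(X)$. We use three simple facts.
\begin{enumerate}[(F1)]
\setlength{\itemsep}{0mm}
\item The cost is additive over vertex-disjoint graphs. Inserting an edge $e$ raises it by an amount between $0$ and $2|e|^p$.
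\item Every tree $T$ satisfies $w(T) \leq \pw(T) \leq 2w(T)$. (For the first inequality, root $T$ and charge each edge to its endpoint farther from the root.) Thus, $\mst \leq \pa \leq \pt \leq 2\mst$.
\item An edge belongs to $T_X$ if and only if its endpoints are not joined by a path in $X$ of strictly shorter edges. (This is Kruskal's rule.)
\end{enumerate}

Let $\F(n)$ be the value of $\F$ on $n$ independent uniform points in $[0,1]^d$. Random variables $R_n$ \emph{converge completely} to $\gamma$ if $\sum_n \probab(|R_n-\gamma|>\eps)<\infty$ for every $\eps>0$.

For $q \geq 1$, let $\|Y\|_q = (\expected |Y|^q)^{1/q}$. A Poisson variable with mean $\lambda$ has norm $O(1+\lambda)$, as it is a sum of $\lceil \lambda \rceil$ Poisson variables with mean at most $1$. The Marcinkiewicz--Zygmund inequality~\cite{MZ} gives, for every $q \geq 2$, a constant $C_q$ such that independent, identically distributed $Y_1, \ldots, Y_k$ with finite $q$-th moment satisfy
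\begin{equation}
\label{eq:MZ}
 \Bigl\| \sum_{i=1}^k (Y_i - \expected Y_i) \Bigr\|_q \leq C_q \sqrt k \cdot \|Y_1\|_q .
\end{equation}

\section{Properties of the Functionals}
\label{sec:properties}

\subsection{Deterministic Properties}

We call a point set \emph{$\rho$-connected} if any two of its points are joined, within the set, by a path of edges of length at most $\rho$.

\begin{lemma}[repair]
\label{lem:repair}
Let $X$ be $\rho$-connected.
\begin{enumerate}[(a)]
\setlength{\itemsep}{0mm}
\item A forest on $X$ with $j+1$ components can be extended to a spanning tree at an extra cost of at most $2\rho^p j$.
\item All edges of $T_X$ have length at most $\rho$, and $\F(X) \leq \rho^p |X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as there are several components, two of them are joined by an edge of length at most $\rho$. Inserting such an edge $j$ times proves (a) by (F1). The bound on the edges in (b) follows from (F3), and then $\F(X) \leq \pw(T_X) \leq \rho^p|X|$ by (F2).
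\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[almost additivity]
\label{lem:additive}
Let $Q_1, \ldots, Q_k$ be disjoint cubes, and assume that $X$ and all sets $X_i = X \cap Q_i$ are $\rho$-connected. Let $h>0$, and let $B$ be the number of points $x \in X$ for which no $Q_i$ contains the closed ball of radius $h$ around $x$. Then
\[
 \Bigl| \F(X) - \sum_{i=1}^k \F(X_i) \Bigr| \leq 2\rho^p \cdot \bigl( B + (\rho/h)^p \, |X| \bigr).
\]
\end{lemma}

\begin{proof}
Assume $X \neq \emptyset$, and let $T$ be the $\F$-tree of $X$, rooted arbitrarily. An edge of $T$ is \emph{cut} if no $Q_i$ contains both of its endpoints. Let $J$ be the number of cut edges. If a cut edge has length at most $h$, then its endpoint farther from the root is counted by $B$, and this endpoint determines the edge. The number of edges longer than $h$ is at most $w(T)/h^p$, and $w(T) \leq \F(X) \leq \rho^p |X|$. Thus, $J \leq B + (\rho/h)^p|X|$, and it remains to bound the left-hand side by $2\rho^p J$.

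We compare two forests on $X$. The forest $S$ is $T$ without its cut edges, so it has $J+1$ components. The forest $S'$ is the union of the $\F$-trees of $X_1, \ldots, X_k$, so $c(S') = \sum_i \F(X_i)$. Points outside all cubes are isolated in both. Points that are connected in $S$ are connected in $S'$, so $S'$ has at most $J+1$ components.

First let $\F$ be $\pa$ or $\mst$, so that $\F$-trees have minimum cost. Repairing $S'$ by Lemma~\ref{lem:repair}(a) shows that $\F(X) \leq c(S') + 2\rho^pJ$. Repairing $S$ separately within each $X_i$ takes at most $J$ edges in total and shows that
\[
 c(S') \leq c(S) + 2\rho^pJ \leq \F(X) + 2\rho^pJ .
\]

Now let $\F = \pt$. By (F3), an edge of $T_X$ within $X_i$ belongs to $T_{X_i}$, so $S \subseteq S'$. Hence both $T$ and $S'$ arise from $S$ by inserting at most $J$ edges, and these have length at most $\rho$ by Lemma~\ref{lem:repair}(b). By (F1), both $c(T)$ and $c(S')$ lie between $c(S)$ and $c(S)+2\rho^pJ$.
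\end{proof}

\subsection{Probabilistic Properties}

Let $\Pi$ be a Poisson process of intensity $1$ in $\real^d$. For its points, a logarithmic $\rho$ suffices.

\begin{lemma}[short edges]
\label{lem:short}
For every $L \geq 2$, there is a random variable $\rho$ such that $\Pi \cap Q$ is $\rho$-connected for all cubes $Q \subseteq [0,L)^d$, and $\expected \rho^q = O\bigl((\log L)^q\bigr)$ for all $q>0$.
\end{lemma}

\begin{proof}
Let $s$ be the least positive integer such that every grid cell $sz+[0,s)^d$, $z \in \mathbb Z^d$, that lies in $[0,L)^d$ contains a point of $\Pi$. (This is vacuously true for $s>L$.) A union bound gives $\probab(s>t) \leq L^d e^{-t}$ for all integers $t \geq 1$. Therefore $\probab(s > \lceil d \log L \rceil + j) \leq e^{-j}$ for all integers $j \geq 0$, and $\rho = 8\sqrt d \cdot s$ has the required moments.

If $Q$ has side length at most $4s$, then its diameter is at most $\rho$. Otherwise, we divide $Q$ into congruent subcubes with side length between $2s$ and $4s$. Each subcube contains a grid cell and hence a point of $\Pi$. Points in the same subcube or in adjacent subcubes are at distance at most $\rho$.
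\end{proof}

\section{Convergence}
\label{sec:convergence}

\subsection{Comparing Two Scales}

Let
\[
 Z_L = \frac{\F\bigl(\Pi \cap [0,L)^d\bigr)}{L^d}, \qquad \mu_L = \expected Z_L, \qquad\text{and}\qquad a = \frac{\min\{1,p\}}{3}.
\]

\begin{lemma}
\label{lem:scales}
For all $q \geq 1$, $\ell \geq 4$, and $\ell^2 \leq L \leq \ell^4$, we have $\|Z_L - \mu_\ell\|_q = O(\ell^{-a})$.
\end{lemma}

\begin{proof}
We can assume $q \geq 2$. Let $X = \Pi \cap [0,L)^d$, place $k = \lfloor L/\ell \rfloor^d$ disjoint cubes $Q_1, \ldots, Q_k$ of side length $\ell$ in $[0,L)^d$, and let $Y_i = \F(\Pi \cap Q_i)$. Then
\[
 k \geq \ell/2 \qquad\text{and}\qquad (1-1/\ell)^d L^d \leq k\ell^d \leq L^d .
\]
We take $\rho$ from Lemma~\ref{lem:short} and note that $\log L \leq 4 \log \ell$.

We apply Lemma~\ref{lem:additive} with $h = \sqrt\ell$. The variables $|X|$ and $B$ are Poisson with means $L^d$ and $L^d - k(\ell-2\sqrt\ell)^d = O(L^d \ell^{-1/2})$, respectively. The Cauchy--Schwarz inequality yields
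\begin{equation}
\label{eq:first}
\begin{aligned}
 \Bigl\| \F(X) - \sum_{i=1}^k Y_i \Bigr\|_q
 & \leq 2 \|\rho^p\|_{2q} \|B\|_{2q} + 2\ell^{-p/2} \|\rho^{2p}\|_{2q} \bigl\| |X| \bigr\|_{2q} \\
 & = O\bigl( L^d (\log \ell)^{2p} (\ell^{-1/2} + \ell^{-p/2}) \bigr).
\end{aligned}
\end{equation}

The $Y_i$ are independent copies of $\ell^d Z_\ell$. Since $Y_1 \leq \rho^p |\Pi \cap Q_1|$ by Lemma~\ref{lem:repair}(b), Cauchy--Schwarz gives $\ell^d \mu_\ell \leq \|Y_1\|_q = O\bigl(\ell^d (\log \ell)^p\bigr)$. By~\eqref{eq:MZ},
\begin{equation}
\label{eq:second}
 \Bigl\| \sum_{i=1}^k Y_i - L^d \mu_\ell \Bigr\|_q
 \leq C_q \sqrt k \, \|Y_1\|_q + (L^d - k\ell^d) \mu_\ell
 = O\bigl( L^d (\log \ell)^p \, \ell^{-1/2} \bigr).
\end{equation}
We add \eqref{eq:first} and \eqref{eq:second} and divide by $L^d$.
\end{proof}

\subsection{Complete Convergence}

\begin{theorem}
\label{thm:main}
Let $d \geq 1$, $p>0$, and $\F \in \{\pa, \mst, \pt\}$, and let $\delta = \min\{1,p\}/(13d)$. There is a constant $\gamma_{\F}$, depending on $d$ and $p$, such that
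\[
 \left\| \frac{\F(n)}{n^{1-p/d}} - \gamma_{\F} \right\|_q = O(n^{-\delta})
\]
for every $q \geq 1$. In particular, $\F(n)/n^{1-p/d}$ converges to $\gamma_{\F}$ completely and in mean.
\end{theorem}

\begin{proof}
Let $\ell_1 = 4$ and $\ell_{j+1} = \ell_j^2$. Lemma~\ref{lem:scales} gives $|\mu_{\ell_{j+1}} - \mu_{\ell_j}| = O(\ell_j^{-a})$. These bounds decrease at least geometrically, so $\mu_{\ell_j}$ has a limit $\gamma_{\F}$, and $|\mu_{\ell_j} - \gamma_{\F}| = O(\ell_j^{-a})$. Every $L \geq 16$ satisfies $\ell_j^2 \leq L \leq \ell_j^4$ for some $j$. Using Lemma~\ref{lem:scales} again, we get
\[
 \|Z_L - \gamma_{\F}\|_q = O(\ell_j^{-a}) = O(L^{-a/4}).
\]

Now let $L = n^{1/d}$. The cube $[0,L)^d$ contains exactly $n$ points of $\Pi$ with probability $e^{-n}n^n/n! \geq 1/(e\sqrt n)$. Given this event, the points are independent and uniform, so $Z_L$ is distributed as $L^{p-d}\F(n) = \F(n)/n^{1-p/d}$. Therefore
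\[
 \left\| \frac{\F(n)}{n^{1-p/d}} - \gamma_{\F} \right\|_q
 \leq (e\sqrt n)^{1/q} \cdot \|Z_L - \gamma_{\F}\|_q
 = O\bigl(n^{\frac1{2q} - \frac a{4d}}\bigr).
\]
Since $a/(4d) > \delta$, this is $O(n^{-\delta})$ for all large $q$, and hence for all $q$ by monotonicity of the norms. By Markov's inequality, a deviation of more than $\eps$ has probability $O(\eps^{-q} n^{-q\delta})$, which is summable for $q > 1/\delta$.
\end{proof}

The constants $\gamma_{\F}$ are positive by Theorem~\ref{thm:ratio} below.

\begin{remark}
De Graaf and Manthey also show that their boundary functional $\pa_B \leq \pa$ has the same limit in mean~\cite[Theorem~4.2]{GM}. This functional admits, in addition, disconnected solutions in which every component has a point whose range reaches the boundary of the cube. Such a point is within distance $h$ of the boundary or has power at least $h^p$. Thus, Lemma~\ref{lem:repair} bounds $\pa - \pa_B$ by the right-hand side of Lemma~\ref{lem:additive} for the single cube $[0,L)^d$. With $h = \sqrt L$, this has norm $O(L^{d-a})$ as in~\eqref{eq:first}. The conditioning step is unchanged, so Theorem~\ref{thm:main} holds for $\pa_B$ with the constant $\gamma_{\pa}$.
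\end{remark}

\section{Approximation Ratio of the MST Heuristic}
\label{sec:MST}

\subsection{Arbitrary Dimension}

As in de Graaf and Manthey's analysis~\cite[Section~5.1]{GM}, the gain over the worst case comes from the scarcity of very short edges.

\begin{theorem}
\label{thm:ratio}
For all $d \geq 1$ and $p>0$, we have $0 < \gamma_{\mst} \leq \gamma_{\pa} \leq \gamma_{\pt} \leq 2\gamma_{\mst} - 4^{-p}/2$.
\end{theorem}

\begin{proof}
For $|X| = n \geq 2$, the difference
\[
 2\mst(X) - \pt(X) = \sum_{x \in X} \Bigl( \sum_{e \in T_X:\, x \in e} |e|^p - \max_{e \in T_X:\, x \in e} |e|^p \Bigr)
\]
is a sum of $2(n-1)-n = n-2$ terms $|e|^p$, and each edge occurs at most twice. Let $t = n^{-1/d}/4$. The expected number of ordered pairs of points at distance at most $t$ is at most $n^2(2t)^d \leq n/2$. Hence $\expected\bigl(2\mst(n) - \pt(n)\bigr) \geq (n/2-2) \, t^p$. Dividing by $n^{1-p/d}$ and using Theorem~\ref{thm:main} proves the last inequality, which forces $\gamma_{\mst}>0$. The others follow from (F2).
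\end{proof}

\begin{corollary}
\label{cor:ratio}
The expected approximation ratio $\expected\bigl(\pt(n)/\pa(n)\bigr)$ converges to $\gamma_{\pt}/\gamma_{\pa}<2$.
\end{corollary}

\begin{proof}
The ratio lies in $[1,2]$ and converges in probability by Theorems~\ref{thm:main} and~\ref{thm:ratio}.
\end{proof}

\subsection{The One-Dimensional Case}

The explicit bound of de Graaf and Manthey for $d=1$~\cite[Theorem~5.7 and Corollary~5.8]{GM} now requires only a computation of expected values.

\begin{theorem}
For $d=1$, we have $\gamma_{\pt} = (2-2^{-p}) \gamma_{\mst}$. Thus, the limit in Corollary~\ref{cor:ratio} is at most $2-2^{-p}$.
\end{theorem}

\begin{proof}
The $n$ points divide $[0,1]$ into exchangeable gaps $D_0, \ldots, D_n$, and the minimum spanning tree is the path through the points. So
\[
 \expected \mst(n) = (n-1) \expected D_1^p
 \quad\text{and}\quad
 \expected \pt(n) = (n-2) \expected \max\{D_1,D_2\}^p + 2 \expected D_1^p .
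\]
For $x,y \geq 0$ with $x+y \leq 1$, we have $\probab(D_1>x, D_2>y) = (1-x-y)^n$. Hence $\min\{D_1,D_2\}$ is distributed as $D_1/2$. Since $\max\{D_1,D_2\}^p + \min\{D_1,D_2\}^p = D_1^p + D_2^p$, we obtain $\expected \max\{D_1,D_2\}^p = (2-2^{-p}) \expected D_1^p$. Now let $n \to \infty$.
\end{proof}

\section{Conclusions and Open Problems}

Complete convergence of optimal power assignments follows from two facts: few edges of an optimal tree cross the walls of a coarse grid, and each of them can be replaced by a short edge. Our argument is specific to connectivity problems. It does not reprove de Graaf and Manthey's general results on typically smooth functionals~\cite[Theorems~4.5 and~4.7]{GM}, which they use as tools and which bound the fluctuations around the mean more sharply. We close with two questions.
\begin{enumerate}
\setlength{\itemsep}{0mm}
\item We have not optimized $\delta$. What is the true rate of convergence for $\pa$, and does $\pa$ satisfy a central limit theorem as $\mst$ does~\cite{KestenLee}?
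\item Does the method extend to the traveling salesman problem for $p \geq d$? Lemma~\ref{lem:repair} has no direct analogue, because paths can be joined only at their ends. Concentration around the mean for $d \geq 3$ and $1 \leq p<d^2/2$ has recently been obtained by D'Achille et al.~\cite{DMT}.
\end{enumerate}

\end{document}
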